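# Regularizing estimates for the Boltzmann gain term: a counterexample, and an elementary proof in the exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of J.-C. Jiang (arXiv:1810.12539) asserts that the gain operator with kernel $|v-v_*|^\gamma\cos\theta$ maps $L^q\times L^p$ to $\dot H^\gamma(\mathbb R^3)$ whenever $0\le\gamma\le1$, $1\le p,q\le 2$ and $1/p+1/q=3/2$. We show that this is false as stated. For hard spheres it fails for every such pair $(p,q)$. We determine exactly when the estimate holds, and give an elementary proof in all those cases. The same proof gives the whole asserted range for kernels that vanish sufficiently at grazing and head-on collisions.

## 1. Introduction

For $0\le\gamma\le1$ and $\kappa\ge0$, define

$$
Q(f,g)(y)=\int_{\mathbb R^3}\int_{S^2_+}|y-y_*|^\gamma\cos\theta\,(\sin\theta\cos\theta)^\kappa f(y')g(y_*')\,d\omega\,dy_* .
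$$

Here

$$
y'=y-((y-y_*)\cdot\omega)\omega,\qquad y_*'=y_*+((y-y_*)\cdot\omega)\omega,
$$

$\theta\in[0,\pi/2]$ is the angle between $y-y_*$ and $\omega$, and $d\omega$ is surface measure. The case $\kappa=0$ is the operator $Q^+$ of [J]. Hard spheres correspond to $\kappa=0$, $\gamma=1$.

Throughout, $1\le p,q\le2$ and $1/p+1/q=3/2$. We write $\|F\|_{\dot H^s}=\||\xi|^s\widehat F\|_2$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The estimates in question are

$$
\|Q(f,g)\|_{\dot H^\gamma}\le C\|f\|_q\|g\|_p, \tag{H}
$$

$$
\|Q(f,g)\|_{H^\gamma}\le C\|\langle\cdot\rangle^\gamma f\|_q\,\|\langle\cdot\rangle^\gamma g\|_p. \tag{I}
$$

### Previous results

Lions [Li] proved an $L^2\times L^1\to H^1$ bound for smooth kernels that are cut off both in relative velocity and near $\theta=0,\pi/2$. Wennberg [W] simplified the proof using the Carleman representation and the Radon transform. Mouhot and Villani [MV] made that argument quantitative.

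For untruncated kernels, Bouchut and Desvillettes [BD] and Lu [Lu] gained one derivative when both arguments lie in weighted $L^2$ spaces. The case $\gamma=0$ of (H) belongs to the known Young-type inequalities for $Q^+$; see [ACG].

The strongest claim is [J, Theorem 1.1]: for $\kappa=0$, both (H) and (I) hold for all $\gamma,p,q$ as above. It is restated in [HJKL]. The argument in [J] uses stationary phase, degenerating Fourier integral operators and the Cotlar–Stein lemma. I know of no other proof and of no earlier correction.

### What is new

**The theorem of [J] cannot be proved as stated, because it is false.** We prove every case of it that is true and disprove the others.

**Theorem 1.** *Let $\kappa=0$. Each of* (H) *and* (I) *holds if and only if*

$$
\gamma<\tfrac12\quad\text{when }\{p,q\}=\{1,2\},\qquad\qquad
\gamma\le\min\{1/p,1/q\}\quad\text{when }1<p,q<2 .
$$

So the claim of [J] is correct for all $(p,q)$ when $\gamma<1/2$, and for no $(p,q)$ when $\gamma>3/4$. The next theorem shows how to recover its whole range by changing the angular kernel.

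**Theorem 2.** *Let $\kappa\ge0$ and $0\le\gamma\le1$. Both* (H) *and* (I) *hold if*

$$
\gamma<\kappa/2+\min\{1/p,1/q\},
$$

*and both fail if the reverse strict inequality holds. In particular, when $\kappa>1$ they hold for all $\gamma\in[0,1]$ and all $p,q$ as above.*

The case of equality with $\kappa>0$ lies outside the statement of [J] and is not treated here.

Section 2 contains the counterexamples. Sections 3 and 4 prove the estimates below the critical exponent. Following Wennberg's idea, we reduce to the Radon transform over planes. We then keep track of the exact dependence on the collision angle. Section 5 is needed only for equality in Theorem 1.

Besides standard facts about Sobolev norms, we use Plancherel's theorem, Schur's test, and the bilinear Riesz–Thorin theorem [BL, Theorems 4.4.1 and 5.1.1]. The last says the following. If a bilinear map has norms $M_j$ from $L^{q_j}\times L^{p_j}$ into a fixed $L^2$ space, $j=0,1$, then its norm is at most $M_0^{1-t}M_1^t$ at the exponents

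$$
(1/q_t,1/p_t)=(1-t)(1/q_0,1/p_0)+t(1/q_1,1/p_1),\qquad 0\le t\le1 .
$$

## 2. Collision spheres and counterexamples

For fixed $\omega$, write $y-y_*=t\omega+z$ with $t>0$ and $z\perp\omega$. Put $v=y'=y-t\omega$ and $w=y_*'=y-z$. Then

$$
|y-y_*|=|v-w|,\qquad \cos\theta=\frac{|y-v|}{|v-w|},\qquad \sin\theta=\frac{|y-w|}{|v-w|},
$$

and $t\,dt\,d\omega\,dz=\delta((y-v)\cdot(y-w))\,dv\,dw$. This gives Carleman's representation

$$
Q(f,g)(y)=\iint |v-w|^{\gamma-1}\Big(\frac{|y-v||y-w|}{|v-w|^2}\Big)^{\kappa}
\delta\big((y-v)\cdot(y-w)\big)f(v)g(w)\,dv\,dw. \tag{1}
$$

In particular, $Q(f,g)=Q(g,f)$.

As a measure in $v$, the delta function is $|y-w|^{-1}$ times area on the plane through $y$ orthogonal to $y-w$. As a measure in $y$, it is $|v-w|^{-1}$ times area on the sphere $S_{v,w}$ with diameter $[v,w]$. Thus

$$
\int Q(f,g)h=\iint f(v)g(w)|v-w|^{\gamma-2}\int_{S_{v,w}}\Big(\frac{|y-v||y-w|}{|v-w|^2}\Big)^{\kappa}h(y)\,dS(y)\,dv\,dw. \tag{2}
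$$

Recall that the cap $\{y\in S_{v,w}:|y-w|\le r\}$ has area $\pi r^2$ for $r\le|v-w|$.

### A tube and a plate

This is an example of Knapp type. Write $v=(v_\perp,v_3)\in\mathbb R^2\times\mathbb R$. For small $\varepsilon>0$, let $f$ and $g$ be the indicator functions of

$$
\{|v_\perp|\le\varepsilon,\ 1\le v_3\le2\}
\qquad\text{and}\qquad
\{|w_\perp|\le\varepsilon,\ -\varepsilon^2\le w_3\le0\}.
$$

With or without the weights in (I),

$$
\|f\|_q\|g\|_p\approx\varepsilon^{2/q+4/p}=\varepsilon^{6-2/q}.
$$

Take $v,w$ in these sets and $y\in S_{v,w}$. Put $x=v-w$ and $z=y-w$. Then $x_3\ge1$, $|x_\perp|\le2\varepsilon$ and $|z|^2=x\cdot z$. Hence

$$
-\varepsilon^2\le |z|^2-2\varepsilon|z|\le x_3z_3\le|z|^2+2\varepsilon|z|.
$$

This has two consequences for $G=Q(f,g)\ge0$.

* $G$ vanishes on $\{y_3<-2\varepsilon^2\}$.
* The part of $S_{v,w}$ where $\varepsilon/2\le|y-w|\le\varepsilon$ lies in $D=\{|y_\perp|\le2\varepsilon,\ |y_3|\le3\varepsilon^2\}$. By (2), $\int_DG\gtrsim\varepsilon^2\cdot\varepsilon^4\cdot\varepsilon^{2+\kappa}$.

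Now $|D|\approx\varepsilon^4$, and $G(y-6\varepsilon^2e_3)=0$ for $y\in D$. For $0\le s\le1$, Cauchy–Schwarz, Plancherel and the bound $|e^{it}-1|\le2|t|^s$ give

$$
\varepsilon^{6+\kappa}\lesssim\|G\|_{L^2(D)}\le\|G-G(\cdot-6\varepsilon^2e_3)\|_2\lesssim\varepsilon^{2s}\|G\|_{\dot H^s}.
$$

Therefore

$$
\frac{\|Q(f,g)\|_{\dot H^s}}{\|f\|_q\|g\|_p}\gtrsim\varepsilon^{\kappa+2/q-2s}. \tag{3}
$$

Take $s=\gamma$ and let $\varepsilon\to0$. Each of (H) and (I) forces $\gamma\le\kappa/2+1/q$. By symmetry, each also forces $\gamma\le\kappa/2+1/p$.

### The excluded endpoint

Let $\kappa=0$, $\gamma=1/2$ and $(q,p)=(2,1)$. Let $f$ be the indicator of $\{|v|\le2\}$, and let $g_j\ge0$ be an approximate identity supported in the unit ball. By (1) and (2), $Q(f,g_j)$ converges in distributions to

$$
G(y)=\frac1{|y|}\int_{z\perp y}|y+z|^{-1/2}f(y+z)\,dz .
$$

For $|y|\le1$ we have $G(y)\gtrsim|y|^{-1}$, so $G\notin L^3$. Either (H) or (I) would make $Q(f,g_j)$ bounded in $\dot H^{1/2}\subset L^3$, a contradiction. The case $(q,p)=(1,2)$ is symmetric.

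This proves all the negative assertions of Theorems 1 and 2.

**Remark (an error in [J]).** Under the measure $\cos\theta\,d\omega$, the point $(x\cdot\omega)\omega$ is uniformly distributed on $S_{x,0}$. So the oscillatory integral studied in [J, §3] is explicit:

$$
\int_{S^2_+}e^{-i(x\cdot\omega)(\xi\cdot\omega)}\cos\theta\,d\omega
=2\pi e^{-ix\cdot\xi/2}\,\frac{\sin(|x||\xi|/2)}{|x||\xi|}.
$$

The amplitudes of its two oscillating terms do not depend on the angle $\theta_0$ between $x$ and $\xi$. In [J] they acquire factors $\sin(\theta_0/2)$ and $\cos(\theta_0/2)$. The reason is that the Hessian is computed in an orthonormal frame, while the coordinate Jacobian $\sin\theta$ is also kept. These factors are then used in the sum over angular sectors.

For $\gamma>1/2$, (3) also contradicts the $H^{\gamma-}$ estimate of [J12] in the form quoted in the introduction of [J].

## 3. A truncated Radon transform

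Fix $\phi\in C_c^\infty((1/2,2))$. For $A,B>0$, set

$$
T_{A,B}F(y)=\int\phi\Big(\frac{|x-y|}A\Big)\phi\Big(\frac{|y|}B\Big)\delta\big(y\cdot(x-y)\big)F(x)\,dx .
$$

On the support of the kernel,

$$
|x|^2=|x-y|^2+|y|^2,\qquad\text{so}\qquad \tfrac12\max(A,B)\le|x|\le3\max(A,B). \tag{4}
$$

**Lemma 3.** *Let $\nu(s)=\min\{\frac12-s,\,1-2s\}$. For $0<\varepsilon\le1$ and $0\le s\le1$,*

$$
\|T_{1,\varepsilon}F\|_{\dot H^s}\lesssim\varepsilon^{\nu(s)}\|F\|_2,\qquad
\|T_{\varepsilon,1}F\|_{\dot H^s}\lesssim\varepsilon^{2-2s}\|F\|_2 .
$$

*Proof.* By (4) and density, we may take $F$ smooth and supported in $\{|x|<4\}$. Sobolev norms are log-convex in $s$. So it suffices to prove the first bound for $s=0,\frac12,1$ and the second for $s=0,1$.

**Step 1: $s=0$.** Let $\{A,B\}=\{1,\varepsilon\}$. For fixed $y$, the kernel lives on a disc of radius $2A$ and has mass $O(A^2/B)$. For fixed $x$, it lives on a cap of radius $2\varepsilon$ and has mass $O(\varepsilon^2)$. Schur's test gives

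$$
\|T_{1,\varepsilon}\|_{L^2\to L^2}\lesssim\varepsilon^{1/2},\qquad
\|T_{\varepsilon,1}\|_{L^2\to L^2}\lesssim\varepsilon^2 .
$$

This step uses only the size and support of the cutoffs.

**Step 2: the ordinary Radon transform.** For $(r,\omega)\in\mathbb R\times S^2$, let $\mathcal RF(r,\omega)=\int_{x\cdot\omega=r}F$. Its Fourier transform in $r$ is $\widehat F(\tau\omega)$. By Plancherel, polar coordinates and the support condition on $F$,

$$
\begin{aligned}
\|\mathcal RF\|_{H^1(\mathbb R\times S^2)}^2
&\lesssim\iint\Big((1+\tau^2)|\widehat F(\tau\omega)|^2+\tau^2|\nabla\widehat F(\tau\omega)|^2\Big)d\tau\,d\omega\\
&\lesssim\|\widehat F\|_\infty^2+\|\widehat F\|_2^2+\|\nabla\widehat F\|_2^2\lesssim\|F\|_2^2 .
\end{aligned}\tag{5}
$$

For smooth compactly supported $U$ on $\mathbb R\times S^2$ and $B\le1$, put

$$
E_BU(y)=|y|^{-1}\phi(|y|/B)\,U(|y|,y/|y|).
$$

We claim that

$$
\|E_BU\|_{\dot H^1}\lesssim B^{-1}\|U\|_{H^1},\qquad
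\|E_BU\|_{\dot H^{1/2}}\lesssim\|U\|_{H^1}. \tag{6}
$$

The first bound holds because $|\nabla E_BU|\lesssim B^{-2}(|U|+|\nabla U|)$, and $dy\approx B^2\,dr\,d\omega$ on the support.

For the second, extend $E_BU$ to $\mathbb R^4$ by

$$
V(y,t)=|y|^{-1}\phi(|y|/B)\,U(|y|+t/B,\ y/|y|).
$$

Again $|\nabla_{y,t}V|\lesssim B^{-2}(|U|+|\nabla U|)$. Integrating first in $t$,

$$
\|\nabla_{y,t}V\|_2^2\lesssim B^{-4}\cdot B\,\|U\|_{H^1}^2\int_{B/2}^{2B}r^2\,dr\lesssim\|U\|_{H^1}^2 .
$$

Now use the trace inequality $\|V(\cdot,0)\|_{\dot H^{1/2}}\lesssim\|\nabla_{y,t}V\|_2$. It follows by integrating $|\xi||\widehat V(\xi,0)|^2\le2\int|\xi||\widehat V||\partial_t\widehat V|\,dt$ in $\xi$. This proves (6).

**Step 3: separating the remaining cutoff.** For $t\ge0$, write $\phi(t)=\Phi(t^2)$, where $\Phi\in C_c^\infty((1/4,4))$. Then $\Phi(u)=\int c(\lambda)e^{i\lambda u}d\lambda$ with $c$ a Schwartz function. Since $|x-y|^2=|x|^2-|y|^2$ on the plane of integration,

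$$
T_{A,B}F(y)=\int c(\lambda)e^{-i\lambda|y|^2/A^2}E_BU_\lambda(y)\,d\lambda,
\qquad U_\lambda=\mathcal R\big(e^{i\lambda|x|^2/A^2}F\big). \tag{7}
$$

By (5), $\|U_\lambda\|_{H^1}\lesssim\|F\|_2$ uniformly in $\lambda$ and $A$. Also, $U_\lambda$ is supported in $|r|\le4$.

Suppose $(A,B)=(1,\varepsilon)$. Then $\|e^{-i\lambda r^2}U_\lambda\|_{H^1}\lesssim(1+|\lambda|)\|F\|_2$. So (6) and (7) give the required bounds for $s=\frac12$ and $s=1$.

Suppose $(A,B)=(\varepsilon,1)$. Differentiating (7) gives

$$
\nabla T_{\varepsilon,1}F=\int c(\lambda)e^{-i\lambda|y|^2/\varepsilon^2}\nabla E_1U_\lambda\,d\lambda-2\varepsilon^{-2}y\,\widetilde TF .
$$

Here $\widetilde T$ is $T_{\varepsilon,1}$ with its first cutoff replaced by $\Phi'(|x-y|^2/\varepsilon^2)$. The first term has $L^2$ norm $O(\|F\|_2)$ by (6). So does the second, because $|y|\le2$ on its support and $\|\widetilde TF\|_2\lesssim\varepsilon^2\|F\|_2$ by Step 1. ∎

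## 4. Proof of the estimates in Theorem 2

**Reductions.** Since $|v-w|\le\langle v\rangle\langle w\rangle$, formula (1) bounds $|Q(f,g)|$ by the operator with $\gamma=0$ applied to $\langle\cdot\rangle^\gamma|f|$ and $\langle\cdot\rangle^\gamma|g|$. Hence (H) for the two exponents $\gamma$ and $0$ implies (I).

It suffices to prove (H) for bounded $f,g$ with compact support. Indeed, for general $f,g$, apply the estimate to truncations of $|f|$ and $|g|$. Sobolev embedding and monotone convergence give $Q(|f|,|g|)\in L^{6/(3-2\gamma)}$, and (H) passes to the limit.

For bounded compactly supported $f,g$, all decompositions of $Q(f,g)$ below converge in $L^1$, by (2). By Fatou's lemma on the Fourier side, it is enough to bound their finite partial sums.

**Decomposition.** Choose $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_{A\in2^{\mathbb Z}}\psi(t/A)=1$ for $t>0$. For $A,\varepsilon\in2^{\mathbb Z}$ with $\varepsilon\le1$, define $Q_{A,\varepsilon}$ by inserting the factor

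$$
\psi\Big(\frac{|y-v|}{A}\Big)\,\psi\Big(\frac{|y-w|}{\varepsilon A}\Big)
$$

into (1). Put $Q^\varepsilon=\sum_AQ_{A,\varepsilon}$. By symmetry,

$$
Q(f,g)=\sum_{\varepsilon\le1}Q^\varepsilon(f,g)+\sum_{\varepsilon<1}Q^\varepsilon(g,f). \tag{8}
$$

Take $\phi(t)=t^\kappa\psi(t)$ in Section 3, and set

$$
f_{A,w}(x)=A^{2\kappa}|x|^{\gamma-1-2\kappa}f(w+x)\,\mathbf 1_{\{A/2\le|x|\le3A\}} .
$$

Define $g_{A,v}$ in the same way. Freezing $w$ or $v$ gives

$$
\begin{aligned}
Q_{A,\varepsilon}(f,g)(y)
&=\varepsilon^\kappa\int g(w)\,(T_{A,\varepsilon A}f_{A,w})(y-w)\,dw\\
&=\varepsilon^\kappa\int f(v)\,(T_{\varepsilon A,A}g_{A,v})(y-v)\,dv .
\end{aligned}\tag{9}
$$

**Summing in $A$.** By scaling, the $L^2\to\dot H^\gamma$ norm of $T_{A,\varepsilon A}$ is $A^{1-\gamma}$ times that of $T_{1,\varepsilon}$. This cancels the factor of size $A^{\gamma-1}$ in $f_{A,w}$. Lemma 3 therefore gives, uniformly in $w$,

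$$
\sum_A\|T_{A,\varepsilon A}f_{A,w}\|_{\dot H^\gamma}^2\lesssim\varepsilon^{2\nu(\gamma)}\|f\|_2^2 .
$$

The function $G_A=T_{A,\varepsilon A}f_{A,w}$ is supported in $\{\varepsilon A/2<|y|<2\varepsilon A\}$. Each point lies in at most two of these shells. Consequently

$$
\Big\|\sum_AG_A\Big\|_{\dot H^\gamma}^2\le4\sum_A\|G_A\|_{\dot H^\gamma}^2 .
$$

This is clear for $\gamma=0$ and $\gamma=1$. For $0<\gamma<1$, use

$$
\|G\|_{\dot H^\gamma}^2=c_\gamma\iint\frac{|G(y)-G(z)|^2}{|y-z|^{3+2\gamma}}\,dy\,dz
$$

and note that at most four of the differences $G_A(y)-G_A(z)$ are nonzero.

The same reasoning applies to $T_{\varepsilon A,A}g_{A,v}$. Minkowski's inequality in (9) now yields

$$
\|Q^\varepsilon(f,g)\|_{\dot H^\gamma}\lesssim\varepsilon^{\kappa+\nu(\gamma)}\|f\|_2\|g\|_1,\qquad
\|Q^\varepsilon(f,g)\|_{\dot H^\gamma}\lesssim\varepsilon^{\kappa+2-2\gamma}\|f\|_1\|g\|_2 .
$$

**Summing in $\varepsilon$.** The conjugate exponents satisfy $2/q'+2/p'=1$. Interpolating the last two bounds with these weights gives

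$$
\|Q^\varepsilon(f,g)\|_{\dot H^\gamma}\lesssim\varepsilon^\sigma\|f\|_q\|g\|_p,\qquad
\sigma=\kappa+\frac2{q'}\nu(\gamma)+\frac2{p'}(2-2\gamma). \tag{10}
$$

If $\gamma<1/2$, then $\sigma>0$. If $\gamma\ge1/2$, then $\sigma=\kappa+2/q-2\gamma$, which is exactly the exponent in (3) with $s=\gamma$.

So the first sum in (8) is bounded by a geometric series when $\gamma<\kappa/2+1/q$. The second is bounded in the same way when $\gamma<\kappa/2+1/p$. This proves Theorem 2. ∎

## 5. The critical case of Theorem 1

It remains to treat $\kappa=0$, $1<p,q<2$ and $\gamma=\min\{1/p,1/q\}$. By the reductions above, (8), (10) and symmetry, it suffices to prove

$$
\Big\|\sum_{\varepsilon\le2^{-5}}\sum_AQ_{A,\varepsilon}(f,g)\Big\|_{\dot H^\gamma}\lesssim\|f\|_q\|g\|_p
\qquad\text{when }\gamma=1/q\in(\tfrac12,1). \tag{11}
$$

We prove estimates for exponents near $(q,p)$ and sum them by decomposing $f$ and $g$ into level sets. This device is borrowed from Keel and Tao [KT].

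For $N\in2^{\mathbb Z}$, let $P_N$ be the Fourier projection onto $\{N\le|\xi|<2N\}$. Write $[t]=\max\{t,1/t\}$, and put

$$
X=\varepsilon^2A^3,\qquad Y=\varepsilon^4A^3,\qquad n=\varepsilon^2AN .
$$

Up to constants, $X$ and $Y$ are the volumes of the tube and the plate of Section 2 after dilation by $A$.

**Lemma 4.** *In the setting of* (11)*, there are $\mu>0$ and $k<0$ such that*

$$
N^\gamma\|P_NQ_{A,\varepsilon}(f,g)\|_2\lesssim[n]^{k}X^{1/q-1/r_1}Y^{1/p-1/r_2}\|f\|_{r_1}\|g\|_{r_2} \tag{12}
$$

*for all four choices $(1/r_1,1/r_2)=(1/q\pm\mu,\,1/p\pm\mu)$.*

*Proof.* Under dilation by $A$, with $n$ fixed, both sides scale by $A^{9/2}$. So take $A=1$. Then $N=n\varepsilon^{-2}$ and

$$
X^{1/q-1/r_1}Y^{1/p-1/r_2}=\varepsilon^{6-2\gamma-2/r_1-4/r_2}.
$$

We first prove (12), with various values of $k$, at the four corners $r_1,r_2\in\{1,2\}$.

**The corners $(2,1)$ and $(1,2)$.** For $s\in\{\frac12,1\}$, Lemma 3 and (9) give

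$$
N^\gamma\|P_NQ_{1,\varepsilon}(f,g)\|_2\lesssim n^{\gamma-s}\min\big\{\varepsilon^{1-2\gamma}\|f\|_2\|g\|_1,\ \varepsilon^{2-2\gamma}\|f\|_1\|g\|_2\big\}.
$$

Choose $s=1$ if $n\ge1$, and $s=\frac12$ otherwise. This gives (12) with $k=-\eta$, where $\eta=\min\{1-\gamma,\gamma-\frac12\}>0$.

**The corners $(1,1)$ and $(2,2)$.** By (2),

$$
\widehat{Q_{1,\varepsilon}(f,g)}(\xi)=\iint m(x,\xi)e^{-iw\cdot\xi}f(w+x)g(w)\,dw\,dx, \tag{13}
$$

where

$$
m(x,\xi)=|x|^{\gamma-2}\int_{S_{x,0}}\psi(|x-y|)\,\psi(|y|/\varepsilon)\,e^{-iy\cdot\xi}\,dS(y).
$$

The function $m$ vanishes unless $\frac12\le|x|\le3$. Put $\rho=|x|/2$. Since $\varepsilon\le2^{-5}$, the support of the integrand lies in the graph

$$
y=\varepsilon z+\varepsilon^2H(z)\frac{x}{|x|},\qquad
H(z)=\frac{|z|^2}{\rho+\sqrt{\rho^2-\varepsilon^2|z|^2}},\qquad z\perp x,\ |z|<2 .
$$

Thus

$$
m(x,\xi)=\varepsilon^2\int_{x^\perp}a(z)\,e^{-i\varepsilon^2H(z)\,x\cdot\xi/|x|}\,e^{-i\varepsilon z\cdot\xi}\,dz .
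$$

Here $a$ has compact support in $\{|z|<2\}$, and $a,H$ are bounded in $C^2$ there, uniformly in $x$ and $\varepsilon$.

For $N\le|\xi|<2N$ we have $\varepsilon^2|\xi|\le2n$. Integrating by parts with $1-\Delta_z$ gives

$$
|m(x,\xi)|\lesssim[n]^2\varepsilon^2\big(1+\varepsilon^2|x\times\xi|^2\big)^{-1}.
$$

Integrate in cylindrical coordinates about $x$, respectively about $\xi$:

$$
\sup_x\int_{N\le|\xi|<2N}|m|^2\,d\xi\lesssim[n]^4\varepsilon^4\cdot N\varepsilon^{-2}\le[n]^6,
$$

$$
\sup_{N\le|\xi|<2N}\int|m|^2\,dx\lesssim[n]^4\varepsilon^4(\varepsilon N)^{-2}\le[n]^6\varepsilon^6 .
$$

Apply the first bound in (13) with Minkowski's inequality. Apply the second with Cauchy–Schwarz in $x$, followed by Plancherel in $w$, in the spirit of [BD, Lu]. We obtain

$$
\|P_NQ_{1,\varepsilon}(f,g)\|_2\lesssim[n]^3\min\big\{\|f\|_1\|g\|_1,\ \varepsilon^3\|f\|_2\|g\|_2\big\}.
$$

Since $N^\gamma\le[n]\varepsilon^{-2\gamma}$, this gives (12) with $k=4$.

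**Interpolation.** The point $(1/q,1/p)$ lies in the interior of the segment from $(\frac12,1)$ to $(1,\frac12)$. For small $\mu$, each point $(1/q\pm\mu,1/p\pm\mu)$ is a convex combination of the corners of $[\frac12,1]^2$, with total weight at most $4\mu$ on $(1,1)$ and $(\frac12,\frac12)$. Riesz–Thorin gives (12) with

$$
k=-\eta(1-4\mu)+16\mu,
$$

which is negative for small $\mu$. ∎

*Proof of* (11). Let $f^*$ be the decreasing rearrangement of $|f|$. For $M\in2^{\mathbb Z}$, put

$$
f_M=f\,\mathbf 1_{\{f^*(2M)<|f|\le f^*(M)\}},\qquad a_M=M^{1/q}f^*(M).
$$

Then $f=\sum_Mf_M$ almost everywhere, and $f_M$ vanishes outside a set of measure at most $2M$. Hence

$$
\|f_M\|_r\lesssim M^{1/r-1/q}a_M,\qquad \sum_Ma_M^q\le2\|f\|_q^q .
$$

Define $\alpha(X)=\sum_M[M/X]^{-\mu}a_M$ for $X\in2^{\mathbb Z}$. Young's inequality for sequences gives $\|\alpha\|_{\ell^q}\lesssim\|f\|_q$. Decompose $g$ and define $\beta(Y)$ in the same way, so that $\|\beta\|_{\ell^p}\lesssim\|g\|_p$.

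Apply Lemma 4 to each pair $(f_M,g_L)$, choosing the signs that produce the factor $[M/X]^{-\mu}[L/Y]^{-\mu}$. Summing in $M$ and $L$ gives

$$
N^\gamma\|P_NQ_{A,\varepsilon}(f,g)\|_2\lesssim[n]^k\alpha(X)\beta(Y).
$$

By duality in $\ell^2$, the left side of (11) is at most a constant times the supremum of

$$
\sum_{n\in2^{\mathbb Z}}[n]^k\sum_{A,\varepsilon}\alpha(\varepsilon^2A^3)\,\beta(\varepsilon^4A^3)\,d(n\varepsilon^{-2}A^{-1})
$$

over nonnegative sequences $d$ with $\|d\|_{\ell^2}=1$.

For fixed $n$, any two of the three arguments determine $(A,\varepsilon)$. Moreover,

$$
\alpha\beta d=(\alpha^q\beta^p)^{1/2}(\alpha^qd^2)^{1/p'}(\beta^pd^2)^{1/q'},\qquad
\frac12+\frac1{p'}+\frac1{q'}=1 .
$$

Hölder's inequality therefore bounds the inner sum by $\|\alpha\|_{\ell^q}\|\beta\|_{\ell^p}$. The sum in $n$ converges because $k<0$. This proves (11) and completes the proof of Theorem 1. ∎
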